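\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{minimax}{Minimax theorem}
\newtheorem*{bsg}{Balog--Szemer\'edi--Gowers theorem}
\newtheorem*{plun}{Pl\"unnecke--Ruzsa inequality}
\newtheorem*{weyl}{Weyl's inequality}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of a bound for $r_4(N)$]{A short proof of a bound of Green and Tao for $r_4(N)$}
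\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Green and Tao showed that a subset of $\{1,\dots,N\}$ with no four-term arithmetic progression has size
\[ O\big(Ne^{-c\sqrt{\log\log N}}\big). \]
We give a short proof of this bound from textbook results. Their inverse theorem for the $U^3$ norm is replaced by a weaker statement, which we prove in full. Their structure theorem is replaced by one application of the minimax theorem, and the required recurrence theorem of Schmidt is deduced directly from Weyl's inequality and Cramer's rule.
\end{abstract}

\maketitle

\section{Introduction}

\textsc{Constants.} We write $c$ and $C$ for positive absolute constants, small and large respectively, whose values may change at each occurrence. The constants $C_0,C_1,C_2$ keep their values. The notation $X\ll Y$ means $X\leq CY$.

Write $r_k(N)$ for the size of a largest subset of $[N]=\{1,\dots,N\}$ containing no non-constant $k$-term arithmetic progression. The estimate $r_k(N)=o(N)$ is due to Roth \cite{roth} for $k=3$ and to Szemer\'edi \cite{sz69,sz75} for $k\geq4$. Gowers \cite{gow98,gow01} proved that $r_4(N)\ll N(\log\log N)^{-c}$. The subject of this paper is the following improvement, due to Green and Tao \cite{gt2}.

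\begin{theorem}[Main theorem]\label{main}
For all $N\geq3$,
\[ r_4(N)\ll Ne^{-c\sqrt{\log\log N}}. \]
\end{theorem}

Better bounds have since been obtained by much longer arguments. Green and Tao \cite{gt3} proved $r_4(N)\ll N(\log N)^{-c}$. Leng, Sah and Sawhney \cite{lss} extended the method of \cite{gt2} to $k\geq5$, using their quasipolynomial inverse theorem for the Gowers norms. A recent preprint of OpenAI \cite{openai}, which also uses that inverse theorem, announces $r_k(N)\leq C_kN\exp(-c_k(\log N)^{\eps_k})$ for every $k$. There is also a short recent proof of Szemer\'edi's theorem by Lim \cite{lim}, but it rests on a regularity lemma and states no explicit bound.

Our purpose is to give a simple proof of Theorem \ref{main}. Like Green and Tao, we follow Heath-Brown \cite{hb} and Szemer\'edi \cite{sz90} in increasing the density by a constant factor at each step.

\begin{proposition}[Density increment]\label{increment}
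Let $A\subseteq[N]$ have size $\delta N>0$ and contain no non-constant four-term progression. Let $L\geq2$ be an integer, and suppose that $N\geq L^{(2/\delta)^{C_0}}$. Then there is a progression $P\subseteq[N]$ with $|P|\geq L$ and $|A\cap P|>\frac{25}{24}\delta|P|$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, given Proposition \ref{increment}]
Take $A$ of the largest possible size $\delta N=r_4(N)$. Put $D=\lceil(2/\delta)^{C_0}\rceil$, and let $k$ be the least integer with $(25/24)^k\delta>1$. If $N\geq2^{D^k}$, we can apply the proposition $k$ times, with $L=2^{D^{k-1}},\dots,2^D,2$, each time identifying the new progression with an interval. This yields a density greater than $1$. Hence $N<2^{D^k}$, and so
\[ \log\log N\leq k\log D\ll\log^2(2/\delta). \qedhere \]
\end{proof}

The proof of the corresponding proposition in \cite{gt2} has three main ingredients. We simplify each of them.

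The first is the inverse theorem for the $U^3$ norm, quoted from \cite{gtinv} (see \cite{jt} for another treatment). Its proof adds to Gowers's argument a symmetry argument and Fourier analysis on regular Bohr sets. Gowers's own conclusion, correlation with quadratic phases on the parts of one partition into progressions, is not enough: many correlations must be combined, and two such partitions need not have a useful common refinement. Our main observation is that the first steps of Gowers's argument already provide an explicit correlating function that is an average of quadratic phases on \emph{every} progression along which a few linear phases vary little. Such functions can be combined by merging their lists of linear phases. This removes the symmetry argument and the regular Bohr sets.

The second is a structure theorem for quadratic factors, proved by an energy increment. We use the minimax theorem instead, as in the proofs of the dense model theorem by Gowers \cite{gowhb} and by Reingold, Trevisan, Tulsiani and Vadhan \cite{rttv}. Gowers and Wolf \cite{gw} applied duality of this kind to their ``quadratic averages'', which resemble our correlating functions but are obtained from \cite{gtinv}.

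The third is Schmidt's theorem \cite{schmidt} on making $\alpha_1n^2,\dots,\alpha_dn^2$ simultaneously small modulo $1$, with explicit dependence on $d$. In \cite{gt2} this is proved by a descent through lattices, controlled by their theta functions. Appendix \ref{app} obtains the same exponent $c/d^2$ from a single trigonometric polynomial.

Besides basic Fourier analysis, Bertrand's postulate and Dirichlet's approximation theorem, we quote four results, each stated where it is used: the minimax theorem, the Balog--Szemer\'edi--Gowers theorem, the Pl\"unnecke--Ruzsa inequality and Weyl's inequality. The last three also underlie the original proof.

\section{General notation}

For a finite non-empty set $X$ we write $\E_{x\in X}$ for the average over $X$, and $\|F\|_{L^2(X)}^2=\E_{x\in X}|F(x)|^2$. A function is \emph{$1$-bounded} if its modulus never exceeds $1$. The \emph{oscillation} of $F$ on $X$ is $\max_{x,y\in X}|F(x)-F(y)|$. We put $e(\theta)=e^{2\pi i\theta}$ and let $\|\theta\|$ be the distance from $\theta$ to $\Z$. For a subset $Y$ of an abelian group, $kY$ is the $k$-fold sumset.

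Given $N\geq2$, fix a prime $p$ with $2N<p<4N$ and put $G=\Z/p\Z$. Functions on $[N]$ are extended by zero to $G$, and averages with no stated range are over $G$. We write
\[ e_p(x)=e(x/p),\qquad \widehat F(\xi)=\E_xF(x)e_p(-\xi x),\qquad \Delta_hu(x)=u(x)u(x+h), \]
the last for real $u$ only. For real $u$ and complex $T$ on $[N]$ we put
\[ \langle u,T\rangle=\operatorname{Re}\E_{x\in[N]}u(x)T(x). \]

A \emph{quadratic phase} is a function $x\mapsto e(\alpha x^2+\beta x+\gamma)$ on $\Z$, with $\alpha,\beta,\gamma\in\R$. It is \emph{linear} if $\alpha=0$. For a finite progression $P\subseteq\Z$, let $\cQ(P)\subseteq\C^P$ be the convex hull of the quadratic phases restricted to $P$. This set is compact, since $\alpha,\beta,\gamma$ matter only modulo $1$. It is closed under multiplication by scalars of modulus at most $1$, and it is unaffected by an affine reparametrisation of $P$.

\section{The form $\Lambda$ and quadratic tests}

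Four-term progressions are counted by
\[ \Lambda(f_0,f_1,f_2,f_3)=\E_{x,y}f_0(x)f_1(x+y)f_2(x+2y)f_3(x+3y). \]
We abbreviate $\Lambda(f,f,f,f)$ to $\Lambda(f)$. The following functions will detect a difference between $\Lambda(f)$ and $\Lambda(g)$.

\begin{definition}[Quadratic tests]\label{test}
A function $T:[N]\to\C$ is a \emph{quadratic test of rank at most $d$} if there is a list of at most $d$ linear phases with the following property: whenever they all have oscillation at most $1$ on a progression $P\subseteq[N]$, we have $T|_P\in\cQ(P)$.
\end{definition}

Taking $P$ to be a single point shows that quadratic tests are $1$-bounded. We need two facts about them, which are proved in the next two sections.

\begin{theorem}[Inverse theorem for $\Lambda$]\label{inverse}
Let $0<\eta\leq1/2$, and let $f,g:[N]\to[0,1]$ satisfy $|\Lambda(f)-\Lambda(g)|\geq\eta$. Then there is a quadratic test $T$ of rank at most $\eta^{-C}$ with $\langle f-g,T\rangle\geq\eta^C$.
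\end{theorem}

\begin{proposition}[Linearisation of quadratic tests]\label{linearise}
Let $d\geq1$ and $L\geq2$ be integers, let $0<\eps\leq1/2$, and suppose that $N\geq L^{(d/\eps)^C}$. Let $T$ be a convex combination of quadratic tests of rank at most $d$. Then there are a partition of $[N]$ into progressions of length at least $L$ and a function $T'$, constant on each part, such that $\|T-T'\|_{L^2([N])}\leq\eps$.
\end{proposition}

The two are linked by von Neumann's theorem (see \cite{sion}).

\begin{minimax}
Let $\cK,\cC$ be non-empty compact convex subsets of finite-dimensional real vector spaces, and let $\Phi:\cK\times\cC\to\R$ be continuous and affine in each variable. Then $\min_{\cK}\max_{\cC}\Phi=\max_{\cC}\min_{\cK}\Phi$.
\end{minimax}

\begin{proof}[Proof of Proposition \ref{increment}, given Theorem \ref{inverse} and Proposition \ref{linearise}]
Let $f=1_A$, and consider the non-empty compact convex set
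\[ \cK=\big\{g:[N]\to[0,1]\ :\ \E_{x\in[N]}g(x)=\delta,\ \ g\leq\tfrac{25}{24}\delta\big\}. \]
We first show that $\Lambda$ separates $f$ from every $g\in\cK$. The function $v=24g/(25\delta)$ takes values in $[0,1]$, and $\sum_{x\in[N]}(1-v(x))=N/25$. The pairs $(x,y)\in\Z^2$ with $x,x+3y\in[N]$ correspond to ordered pairs of elements of $[N]$ that are congruent modulo $3$, so there are at least $N^2/3$ of them. For each $i\in\{0,1,2,3\}$, a given point equals $x+iy$ for at most $N$ of these pairs. Summing the inequality
\[ \prod_{i=0}^3v(x+iy)\geq1-\sum_{i=0}^3\big(1-v(x+iy)\big) \]
over them gives $p^2\Lambda(v)\geq N^2/3-4N^2/25\geq N^2/6$. Thus $\Lambda(g)\geq\delta^4/96$.

On the other hand, since $p>2N$, four points of $[N]$ in progression modulo $p$ are in progression in $\Z$. Hence $\Lambda(f)=|A|/p^2\leq1/(4N)$. If $C_0$ is large then $N\geq600\delta^{-4}$, and so
\[ \Lambda(g)-\Lambda(f)\geq\delta^4/100\qquad\text{for all }g\in\cK. \]

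By Theorem \ref{inverse} there are an integer $d\leq(2/\delta)^C$ and a number $\kappa\in[(\delta/2)^C,1]$ such that each $g\in\cK$ has a test $T_g$ of rank at most $d$ with $\langle f-g,T_g\rangle\geq\kappa$. Let $\cC$ be the closed convex hull of the $T_g$. The minimax theorem gives a single element of $\cC$ whose correlation with every $f-g$ is at least $\kappa$. Approximating it, we obtain a convex combination $T$ of the $T_g$ such that
\begin{equation}\label{separate}
\langle f-g,T\rangle\geq\kappa/2\qquad\text{for all }g\in\cK.
\end{equation}

Apply Proposition \ref{linearise} to $T$ with $\eps=\kappa/3$, which is allowed if $C_0$ is large. Define $g$ on each part of the resulting partition to be the density of $A$ in that part. Then $\langle f-g,T'\rangle=0$, so
\[ \langle f-g,T\rangle=\langle f-g,T-T'\rangle\leq\kappa/3. \]
By \eqref{separate}, $g\notin\cK$. But $g$ takes values in $[0,1]$ and has mean $\delta$, so it must exceed $\frac{25}{24}\delta$ on some part.
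\end{proof}

\section{The inverse theorem for $\Lambda$}

In this section we prove Theorem \ref{inverse}. Let $f,g,\eta$ be as in its statement, and put $u=f-g$ and $\rho=\eta^2/32$. The first two lemmas are essentially due to Gowers \cite{gow98,gow01}; we include their proofs.

\begin{lemma}[Derivatives have large Fourier coefficients]\label{derivative}
There are a set $H_0\subseteq G$ with $|H_0|\geq\rho p$ and a function $\phi:G\to G$ such that $|\widehat{\Delta_hu}(\phi(h))|\geq\rho$ for all $h\in H_0$.
\end{lemma}

\begin{proof}
Changing one argument at a time from $f$ to $g$, we find real $1$-bounded functions $f_0,\dots,f_3$ with $|\Lambda(f_0,f_1,f_2,f_3)|\geq\eta/4$ and $f_j=u$ for some $j$. Reversing the order of the arguments does not change $\Lambda$, so we may assume that $j\neq0$. By Cauchy--Schwarz and Fourier inversion,
\begin{align*}
2\rho&\leq\E_x\Big(\E_y\prod_{i=1}^3f_i(x+iy)\Big)^2=\E_h\E_{x,y}\prod_{i=1}^3\Delta_{ih}f_i(x+iy)\\
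&=\E_h\sum_{\xi\in G}\widehat{\Delta_hf_1}(\xi)\,\widehat{\Delta_{2h}f_2}(-2\xi)\,\widehat{\Delta_{3h}f_3}(\xi).
\end{align*}
Bound the $j$th factor by its maximum modulus, and apply Cauchy--Schwarz and Parseval to the other two. Since $p\geq5$, this gives $\E_h\max_\xi|\widehat{\Delta_hu}(\xi)|\geq2\rho$. The maximum never exceeds $1$, so it is at least $\rho$ for at least $\rho p$ values of $h$. Let $\phi(h)$ be a frequency attaining it.
\end{proof}

Choose $w(h)$ of modulus $1$ so that $w(h)\widehat{\Delta_hu}(\phi(h))$ is real and non-negative. For $H\subseteq H_0$ define
\begin{equation}\label{TH}
T_H(x)=\E_h1_H(h)w(h)\,u(x+h)\,e_p(-\phi(h)x).
\end{equation}
Then
\begin{equation}\label{correlation}
\E_xu(x)T_H(x)=\E_h1_H(h)|\widehat{\Delta_hu}(\phi(h))|\geq\rho|H|/p.
\end{equation}
So all we need is a large $H$ for which $\frac12T_H$ is a quadratic test. Recall that $\phi$ is a \emph{Freiman $k$-homomorphism} on $H$ if, for $h_1,\dots,h_k\in H$, the sum $\phi(h_1)+\dots+\phi(h_k)$ depends only on $h_1+\dots+h_k$. It is then a Freiman $l$-homomorphism for every $l\leq k$. We find such an $H$ using two standard results about a finite non-empty subset $X$ of an abelian group. Proofs of both are in \cite[Chapter 7]{zhao}.

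\begin{bsg}
If $K\geq2$ and $x_1+x_2=x_3+x_4$ has at least $|X|^3/K$ solutions in $X$, then there is $Y\subseteq X$ with $|Y|\geq K^{-C}|X|$ and $|Y+Y|\leq K^C|Y|$.
\end{bsg}

\begin{plun}
If $|X+X|\leq K|X|$, then $|kX-lX|\leq K^{k+l}|X|$ for all positive integers $k,l$.
\end{plun}

\begin{lemma}[Restriction to a Freiman homomorphism]\label{freiman}
There is a set $H\subseteq H_0$ with $|H|\geq\eta^Cp$ on which $\phi$ is a Freiman $6$-homomorphism.
\end{lemma}

\begin{proof}
Put $R(x,y)=1_{H_0}(y-x)w(y-x)e_p(-\phi(y-x)x)$. By \eqref{correlation} we have $\E_{x,y}u(x)u(y)R(x,y)\geq\rho^2$. Applying Cauchy--Schwarz twice to remove $u(x)$ and $u(y)$ gives
\[ \E_{x,x',y,y'}R(x,y)R(x',y')\overline{R(x,y')R(x',y)}\geq\rho^8. \]
Translate all four variables by $z$ and average over $z\in G$. Since $R(x+z,y+z)=R(x,y)e_p(-\phi(y-x)z)$, the only terms that survive are those in which
\[ (h_1,h_2,h_3,h_4)=(y-x,\ y'-x',\ y'-x,\ y-x') \]
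lies in $H_0^4$ and $\phi(h_1)+\phi(h_2)=\phi(h_3)+\phi(h_4)$. Each such quadruple satisfies $h_1+h_2=h_3+h_4$ and comes from exactly $p$ terms. Thus the equation $x_1+x_2=x_3+x_4$ has at least $\rho^8p^3$ solutions in the graph $\{(h,\phi(h)):h\in H_0\}\subseteq G^2$. By the two results above, this graph has a subset $\Gamma$ with
\[ |\Gamma|\geq\eta^Cp,\qquad|7\Gamma-6\Gamma|\leq\eta^{-C}|\Gamma|. \]

Let $Z=\{z\in G:(0,z)\in6\Gamma-6\Gamma\}$. As $\Gamma$ is a graph, the sums $\gamma+(0,z)$ with $\gamma\in\Gamma$ and $z\in Z$ are distinct. They lie in $7\Gamma-6\Gamma$, so $|Z|\leq\eta^{-C}$. Put $\tau=1/(4|Z|)$. For each $z\neq0$, at most $2\tau p$ non-zero $b\in G$ satisfy $\|bz/p\|\leq\tau$. Since $2\tau p|Z|<p-1$, we can choose $b$ with $\|bz/p\|>\tau$ for all $z\in Z\setminus\{0\}$.

Cut $\R/\Z$ into $24|Z|$ arcs of length $\tau/6$. One of them contains $b\phi(h)/p$ for at least $|\Gamma|/(24|Z|)$ of the points $(h,\phi(h))\in\Gamma$. Let $H$ be the set of these $h$. If $h_i,h_i'\in H$ and $\sum_{i=1}^6(h_i-h_i')=0$, then $z=\sum_{i=1}^6(\phi(h_i)-\phi(h_i'))$ lies in $Z$ and has $\|bz/p\|\leq\tau$. Hence $z=0$.
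\end{proof}

The next lemma is the observation described in the introduction. Its ingredients, Bogolyubov's argument \cite{bog} and completing the square, also appear in \cite{gow01}. The difference is that we apply them to the function $T_H$, which is fixed before any progression is chosen.

\begin{lemma}[Freiman homomorphisms give quadratic tests]\label{istest}
Suppose that $\phi$ is a Freiman $6$-homomorphism on $H\subseteq H_0$, where $|H|=\sigma p>0$. Then the restriction of $\frac12T_H$ to $[N]$ is a quadratic test of rank at most $\sigma^{-2}$.
\end{lemma}

\begin{proof}
Let $S=\{\xi:|\widehat{1_H}(\xi)|\geq\sigma^{3/2}\}$. Then $0\in S$, and $|S|\leq\sigma^{-2}$ by Parseval. Our linear phases are $x\mapsto e_p(\xi x)$ for $\xi\in S$. Let
\[ P=\{a+tr:0\leq t<\ell\}\subseteq[N] \]
be a progression on which they have oscillation at most $1$. For $0\leq t<\ell$ and $\xi\in S$ we then have $\cos(2\pi\xi tr/p)\geq0$, so
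\[ \sum_{\xi\in G}|\widehat{1_H}(\xi)|^4\cos(2\pi\xi tr/p)\geq\sigma^4-\sigma^3\sum_{\xi\neq0}|\widehat{1_H}(\xi)|^2=\sigma^5>0. \]
The left side is $p^{-3}$ times the number of solutions of $tr=h_1+h_2-h_3-h_4$ in $H$. Hence $tr\in2H-2H$.

By the hypothesis on $\phi$, the formula
\[ \psi(h_1+h_2-h_3-h_4)=\phi(h_1)+\phi(h_2)-\phi(h_3)-\phi(h_4) \]
defines a function on $2H-2H$, and $\psi(z+z')=\psi(z)+\psi(z')$ whenever $z,z',z+z'$ all lie in $2H-2H$. So there is $\lambda\in G$ with $\psi(tr)=t\lambda$ for $0\leq t<\ell$. Also $\psi(h-h')=\phi(h)-\phi(h')$ for $h,h'\in H$. It follows that for each $h\in G$ there is $\mu_h\in G$ such that
\[ \phi(h+sr)=\mu_h+s\lambda\qquad\text{whenever $0\leq s<\ell$ and $h+sr\in H$}. \]
Replace $h$ by $h+sr$ in \eqref{TH} and average over $s$. This gives $T_H(a+tr)=\E_hW_h(t)$ for $0\leq t<\ell$, where
\[ W_h(t)=\frac1\ell\sum_{s=0}^{\ell-1}(1_Hw)(h+sr)\,u\big(a+h+(s+t)r\big)\,e_p\big(-(\mu_h+s\lambda)(a+tr)\big). \]
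It suffices to show that each $\frac12W_h$ lies in $\cQ(\{0,\dots,\ell-1\})$.

Fix $h$, regard $\lambda$ and $\mu_h$ as integers, and put $\theta=\lambda r/(2p)$. The identity $-2st=s^2+t^2-(s+t)^2$ gives
\[ W_h(t)=e(\theta t^2-\mu_hrt/p)\cdot\frac1\ell\sum_{s=0}^{\ell-1}U(s)V(s+t), \]
with the $1$-bounded functions
\begin{align*}
U(s)&=(1_Hw)(h+sr)\,e(\theta s^2)\,e_p(-(\mu_h+s\lambda)a),\\
V(n)&=u(a+h+nr)\,e(-\theta n^2).
\end{align*}
By orthogonality, for $0\leq t<\ell$ we therefore have
\[ W_h(t)=\int_0^1\omega(\beta)\,e(\theta t^2-\mu_hrt/p+\beta t)\,d\beta, \]
where
\[ \omega(\beta)=\frac1\ell\Big(\sum_{s=0}^{\ell-1}U(s)e(\beta s)\Big)\Big(\sum_{n=0}^{2\ell-1}V(n)e(-\beta n)\Big). \]
Cauchy--Schwarz and Parseval give $\int_0^1|\omega|\leq\sqrt2$. So $\frac12W_h$ is an integral of quadratic phases against a complex weight of total mass at most $1$, and thus lies in $\cQ(\{0,\dots,\ell-1\})$.
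\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
Take $H$ from Lemma \ref{freiman}, and let $T$ be the restriction of $\frac12T_H$ to $[N]$. By Lemma \ref{istest} this is a quadratic test of rank at most $\eta^{-C}$. Since $u$ vanishes outside $[N]$ and $p>2N$, \eqref{correlation} gives $\langle u,T\rangle\geq\rho|H|/p\geq\eta^C$.
\end{proof}

\section{Linearisation of quadratic tests}

We turn to Proposition \ref{linearise}. Long convex combinations can be shortened by Maurey's sampling argument \cite{pisier}, which Croot, \L aba and Sisask \cite{cls} applied in a similar way to Fourier expansions of convolutions.

\begin{lemma}[Sampling]\label{sample}
Let $T$ be a convex combination of $1$-bounded functions on a finite set $X$, and let $m\geq1$ be an integer. Then one can choose $F_1,\dots,F_m$ from these functions, with repetition allowed, so that $\|T-\frac1m\sum_iF_i\|_{L^2(X)}\leq m^{-1/2}$.
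\end{lemma}

\begin{proof}
Choose the $F_i$ independently, using the weights of the combination as probabilities. For each $x$, the random variable $\frac1m\sum_iF_i(x)$ has mean $T(x)$ and variance at most $1/m$. Now average over $x$.
\end{proof}

We also need to make several quadratic phases nearly constant at once. The following lemma is a form of the linearisation in \cite[Section 6]{gt2}; see also \cite[Lemma 2.3]{lss}.

\begin{lemma}[Linearisation of quadratic phases]\label{partition}
There is a positive integer $C_1$ with the following property. Let $d\geq1$ and $L\geq2$ be integers, and let $P$ be a progression with $|P|\geq L^{C_1d^3}$. Given $d$ quadratic phases, one can partition $P$ into progressions of length at least $L$, on each of which every given phase has oscillation at most $1/L$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{linearise}, given Lemma \ref{partition}]
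Put $m=\lceil9\eps^{-2}\rceil$, $L_1=L^m$ and $L_2=L_1^{C_1m^3}$. The hypothesis on $N$ ensures that $N\geq L_2^{C_1(dm)^3}$.

By Lemma \ref{sample} there is an average $T_1$ of $m$ tests of rank at most $d$ with $\|T-T_1\|_{L^2([N])}\leq\eps/3$. Between them these tests have at most $dm$ linear phases. Applying Lemma \ref{partition} to these phases, we partition $[N]$ into progressions $P$ of length at least $L_2$ on which they have oscillation at most $1$. By Definition \ref{test}, $T_1|_P\in\cQ(P)$ for each $P$.

Fix $P$. Lemma \ref{sample} gives an average $T_P$ of $m$ quadratic phases with $\|T_1-T_P\|_{L^2(P)}\leq\eps/3$. Lemma \ref{partition} then partitions $P$ into progressions of length at least $L_1\geq L$ on which $T_P$ has oscillation at most $1/L_1\leq\eps/3$. On each of these, let $T'$ be the value of $T_P$ at the first point. Then $\|T_1-T'\|_{L^2(P)}\leq2\eps/3$. As this holds for every $P$, we have $\|T_1-T'\|_{L^2([N])}\leq2\eps/3$, and the triangle inequality finishes the proof.
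\end{proof}

\begin{proof}[Proof of Lemma \ref{partition}]
A progression with at least $qk$ terms can be cut into progressions with lengths in $[k,2k)$ and with $q$ times the original common difference: split the indices into classes modulo $q$, and each class into consecutive blocks. We do this twice, first for the quadratic coefficients and then for the linear ones.

We may assume that $P$ is an interval. Put
\[ Q=40L^2,\qquad L'=Q^dL,\qquad M=80L(L')^2, \]
so that $d\leq M\leq L^{Cd}$. Let $\alpha_1,\dots,\alpha_d$ be the quadratic coefficients of the phases. Proposition \ref{schmidt} below gives a positive integer $r\leq M^{Cd^2}$ with $\|r^2\alpha_j\|\leq1/M$ for all $j$. If $C_1$ is large then $rL'\leq|P|$, so we can cut $P$ into progressions $\{a+rt:0\leq t<\ell\}$ with $L'\leq\ell<2L'$.

On one of these the $j$th phase is $e(\alpha_jr^2t^2+\beta_jt+\gamma_j)$ for some reals $\beta_j,\gamma_j$. Dirichlet's theorem gives a positive integer $s\leq Q^d$ with $\|s\beta_j\|\leq1/Q$ for all $j$. Since $sL\leq L'$, we can cut the range of $t$ into progressions with common difference $s$ and lengths in $[L,2L)$. For $t,t'$ in the same one,
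\[ \|\alpha_jr^2(t^2-t'^2)+\beta_j(t-t')\|\leq\frac{4(L')^2}M+\frac{2L}Q=\frac1{10L}. \]
So the oscillation is at most $2\pi/(10L)<1/L$.
\end{proof}

\appendix
\section{Simultaneous quadratic recurrence}\label{app}

The last ingredient is the following explicit form of Schmidt's theorem \cite{schmidt}.

\begin{proposition}[Recurrence along the squares]\label{schmidt}
Let $\alpha=(\alpha_1,\dots,\alpha_d)\in\R^d$, and let $M\geq\max(d,2)$ be an integer. Then there is a positive integer $n\leq M^{Cd^2}$ with $\|n^2\alpha_i\|\leq1/M$ for all $i$.
\end{proposition}

As in \cite{schmidt}, \cite{gt2} and the sharper work of Maynard \cite{maynard}, a failure of recurrence produces an approximate rational relation among the $\alpha_i$. Those arguments use the relation to pass to a problem of lower dimension. We keep the problem fixed and show that each new relation is linearly independent of the earlier ones. Cramer's rule keeps the loss at each step singly exponential in $d$, a role it also plays in work of Leng \cite{leng}.

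We use the following standard estimate, a special case of \cite[Proposition 4.3]{gtorbits}.

\begin{weyl}
Let $\theta\in\R$, let $0<\sigma\leq1/2$, and let $X$ be a positive integer. If $|\E_{n\in[X]}e(\theta n^2)|\geq\sigma$, then $\|s\theta\|\leq\sigma^{-C_2}X^{-2}$ for some positive integer $s\leq\sigma^{-C_2}$.
\end{weyl}

\begin{proof}[Proof of Proposition \ref{schmidt}]
Put $J=M^4$, $\Omega=\{-J,\dots,J\}^d$ and $\sigma=1/(2|\Omega|)$. For $x\in\R^d$ let
\[ F(x)=\prod_{i=1}^d\cos^{2J}(\pi x_i)=\sum_{k\in\Omega}b_k\cos(2\pi k\cdot x). \]
By the binomial theorem the $b_k$ are positive, their sum is $1$, and the largest is $b_0$. Thus $b_0\geq2\sigma$. If some $\|x_i\|>1/M$, then
\[ F(x)\leq(1-4/M^2)^J\leq e^{-4M^2}\leq(4M^4+2)^{-M}\leq\sigma. \]

Let $D=d!\,J^d$, which bounds every minor of a matrix with columns in $\Omega$. Put
\[ B=\max\big(2dD,\lceil\sigma^{-C_2}\rceil\big)\leq M^{Cd},\qquad Y=B^{2d+1}. \]
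Suppose that no positive integer $n\leq Y$ has the required property. Whenever $q,X$ are positive integers with $qX\leq Y$, we then have $\E_{n\in[X]}F(n^2q^2\alpha)\leq\sigma$. Since $b_0\geq2\sigma$, there is $k\in\Omega$ with
\begin{equation}\label{negative}
\E_{n\in[X]}\cos(2\pi n^2q^2\,k\cdot\alpha)\leq-\sigma.
\end{equation}

We claim that for each $j=0,1,\dots,d+1$ there are linearly independent vectors $k_1,\dots,k_j\in\Omega$ and a positive integer $q_j\leq B^{2j}$ such that
\begin{equation}\label{relations}
\|q_j^2\,k_i\cdot\alpha\|\leq(B^{2j}/Y)^2\qquad(1\leq i\leq j).
\end{equation}
The case $j=d+1$ is absurd, so this will prove the proposition.

For $j=0$ take $q_0=1$. Suppose that the claim holds for some $j\leq d$. Put $X=B^{2d-2j}$, so that the right side of \eqref{relations} is $(BX)^{-2}$. Let $m\leq D$ be the absolute value of a non-zero $j\times j$ minor of the matrix with columns $k_1,\dots,k_j$, taking $m=1$ if $j=0$. Put $q=mq_j$. Then $qX\leq Y$, so some $k\in\Omega$ satisfies \eqref{negative}.

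If $k$ lay in the span of $k_1,\dots,k_j$, Cramer's rule would give $mk=\sum_ia_ik_i$ with integers $|a_i|\leq D$. We would then have
\[ \|q^2\,k\cdot\alpha\|=\Big\|m\sum_ia_i\,q_j^2\,k_i\cdot\alpha\Big\|\leq\frac{dD^2}{(BX)^2}\leq\frac1{4X^2}, \]
and every cosine in \eqref{negative} would be non-negative. So $k_{j+1}=k$ is independent of $k_1,\dots,k_j$.

By \eqref{negative} and Weyl's inequality there is a positive integer $s\leq B$ with $\|sq^2\,k\cdot\alpha\|\leq B/X^2$. Put $q_{j+1}=sq\leq B^{2j+2}$. Then
\[ \|q_{j+1}^2\,k_{j+1}\cdot\alpha\|\leq\frac{sB}{X^2},\qquad\|q_{j+1}^2\,k_i\cdot\alpha\|\leq\frac{(sm)^2}{(BX)^2}\quad(i\leq j). \]
Both bounds are at most $(B/X)^2=(B^{2j+2}/Y)^2$, which proves the claim for $j+1$.
\end{proof}

\end{document}
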